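\documentclass{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{float}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\A}{\operatorname{a}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Skew braces with a one-vertex common divisor graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Properzi and Van Antwerpen proved that the finite skew braces with exactly one non-trivial $\lambda$-orbit form four infinite families. We give a short, self-contained proof of their classification. In such a skew brace the $\lambda$-action is described by a homomorphism from the multiplicative group onto the group of fixed points. One identity for this homomorphism shows that the four families exist and that there are no others. We also recover the three skew braces with exactly one non-trivial $\theta$-orbit.
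\end{abstract}

\maketitle

\section{Introduction}
The search for set-theoretic solutions of the Yang--Baxter equation goes back to a question of Drinfel'd \cite{Dr}. Braces, due to Rump \cite{Ru}, and skew braces, due to Guarnieri and Vendramin \cite{GV}, provide an algebraic framework for the bijective non-degenerate solutions. A skew brace $A$ carries two group structures, and the multiplicative group $(A,\circ)$ acts on the additive group $(A,+)$ through the automorphisms $\lambda_a(b)=-a+a\circ b$. This action plays a role similar to that of conjugation in a group.

Following the work of Bertram, Herzog and Mann on conjugacy classes \cite{BHM}, Properzi and Van Antwerpen \cite{PV} attached to a finite skew brace $A$ a graph $\Lambda(A)$ whose vertices are the non-trivial $\lambda$-orbits, and a companion graph $\Theta(A)$. Finiteness conditions on the same orbits were later studied in \cite{CPV}. The classification theorem \cite[Theorem 10.9]{PV} lists all finite skew braces for which $\Lambda(A)$ has one vertex. The purpose of this note is to simplify its proof. We know of no other proof in the literature.

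The argument of \cite{PV} treats the case where $\Fix(A)$ has odd order on its own (Theorem 8.5). It then describes the general case by parameters $(y,\phi,z)$, checking the skew brace axioms in coordinates (Theorem 10.1), and decides when two sets of parameters give isomorphic skew braces (Theorem 10.2). Finally, it determines the possible endomorphisms $\phi$ through a count of involutions (Lemmas 10.3 and 10.4) and reduces the parameters to normal form (Propositions 10.5 and 10.7).

We keep the starting point and the parameters of \cite{PV}. Our Lemma~\ref{lem:structure} is essentially \cite[Lemmas 8.1 and 8.3]{PV}, and our identity~\eqref{eq:key} is equivalent to the two equations imposed in \cite[Theorem 10.1]{PV}. The simplification comes from working throughout with the surjective homomorphism $h\colon(A,\circ)\to\Fix(A)$ that describes $\lambda$, and using its surjectivity twice. First, it turns \eqref{eq:key} into a formula for $\phi$ on the whole of $\Fix(A)$. Secondly, it lets us choose the element $x\notin\Fix(A)$ that fixes the coordinates so that the parameters are already in normal form. The separate odd case, the isomorphism criterion and the two lemmas on endomorphisms are then not needed, and a single computation replaces the verification of the axioms. No result of \cite{PV} is used in our proofs.

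In Section~\ref{sec:prelim} we fix the notation. In Section~\ref{sec:general} we construct $h$ and derive the identity. In Section~\ref{sec:class} we prove the classification, Theorem~\ref{thm:main}. In Section~\ref{sec:theta} we deduce the corresponding result for $\Theta(A)$.

\section{Preliminaries}\label{sec:prelim}

A \emph{skew brace} is a set $A$ with two group operations $+$ and $\circ$ satisfying $a\circ(b+c)=a\circ b-a+a\circ c$. It is of \emph{abelian type} if $(A,+)$ is abelian. The maps $\lambda_a(b)=-a+a\circ b$ define an action of $(A,\circ)$ on $(A,+)$ by automorphisms \cite{GV}, and the points fixed by every $\lambda_a$ form an additive subgroup $\Fix(A)$. The group $(A,+)\rtimes_\lambda(A,\circ)$ also acts on $(A,+)$ by automorphisms, through $\theta_{(a,b)}(c)=a+\lambda_b(c)-a$.

For finite $A$, the vertices of $\Lambda(A)$ are the $\lambda$-orbits with more than one element, and two of them are joined when their sizes are not coprime. The graph $\Theta(A)$ is defined in the same way from $\theta$.

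The next lemma is the standard description of skew braces by gamma functions; see \cite[Section 2]{Ca}.

\begin{lem}\label{lem:gamma}
Let $(A,+)$ be a group, let $a\mapsto\lambda_a$ be a map $A\to\Aut(A,+)$, and put $a\circ b=a+\lambda_a(b)$. Then $(A,+,\circ)$ is a skew brace if and only if $\lambda_{a\circ b}=\lambda_a\lambda_b$ for all $a,b\in A$.
\end{lem}
\begin{proof}
The distributive law holds because $\lambda_a$ is additive. The element $0$ is a right identity for $\circ$, and right inverses exist because $\lambda_a$ is bijective. So only associativity is in question, and we have
\[
(a\circ b)\circ c=a\circ b+\lambda_{a\circ b}(c),\qquad a\circ(b\circ c)=a\circ b+\lambda_a\lambda_b(c).\qedhere
\]
\end{proof}

We also need the generalized dihedral and dicyclic groups. Throughout, $k,k_1,k_2$ denote integers in $\{0,1\}$. Let $F$ be a finite abelian group and let $y\in F$ satisfy $2y=0$. We write $E(F,y)$ for the group on $F\times\Z/2\Z$ with
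\begin{equation}\label{eq:sum}
(f_1,k_1)+(f_2,k_2)=\big(f_1+(-1)^{k_1}f_2+k_1k_2y,\;k_1+k_2\big).
\end{equation}
Identify $F$ with $F\times\{0\}$ and put $x=(0,1)$. Then $(f,k)=f+kx$, and the group law is determined by the relations
\begin{equation}\label{eq:relations}
x+f-x=-f\quad(f\in F),\qquad 2x=y.
\end{equation}
For $t\in F$, the element $t+x$ satisfies the same relations as $x$. Hence any element outside $F$ can take the role of $x$, and
\[
\tau_t(b)=\begin{cases}b&\text{if }b\in F,\\ t+b&\text{if }b\notin F\end{cases}
\]
defines an automorphism of $E(F,y)$. The map $t\mapsto\tau_t$ is an injective homomorphism, and it does not depend on the choice of $x$.

\section{Skew braces with one-vertex \texorpdfstring{$\lambda$}{lambda}-graph: Generalities}\label{sec:general}

In this section, we encode a skew brace with a one-vertex $\lambda$-graph by a single map $h$, and we express the skew brace axioms as an identity for $h$.

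\begin{lem}\label{lem:structure}
Let $A$ be a finite skew brace such that $\Lambda(A)$ has one vertex, and put $F=\Fix(A)$. Then $F$ is a non-zero abelian group and $(A,+)=E(F,y)$ for some $y$. Moreover, there is a surjective homomorphism $h\colon(A,\circ)\to(F,+)$ such that $\lambda_a=\tau_{h(a)}$ for all $a\in A$.
\end{lem}
\begin{proof}
The non-trivial orbit is $A\setminus F$. Both $|F|$ and $|A\setminus F|$ are proper divisors of $|A|$, and their sum is $|A|$. So both equal $|A|/2$. In particular, $F\neq\{0\}$.

Take $x\notin F$ and put $y=2x\in F$. For each $f\in F$ there is $a\in A$ with $\lambda_a(x)=f+x$, and then
\[
f+x+f+x=\lambda_a(y)=y=x+x.
\]
This gives \eqref{eq:relations}. Thus inversion is an automorphism of $F$, so $F$ is abelian, and taking $f=y$ shows that $2y=0$. Hence $(A,+)=E(F,y)$.

Put $h(a)=\lambda_a(x)-x\in F$. The automorphisms $\lambda_a$ and $\tau_{h(a)}$ agree on $F$ and on $x$, so they are equal. The map $h$ is a homomorphism because $\lambda$ is one, and it is surjective because $F+x$ is an orbit.
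\end{proof}

In this situation $a\circ f=a+f$ for all $a\in A$ and $f\in F$. Therefore $\phi=h|_F$ is an endomorphism of $(F,+)$. For any choice of $x\notin F$, with $z=h(x)$, we get
\begin{equation}\label{eq:h}
h(kx+f)=kz+\phi(f)\qquad(f\in F).
\end{equation}
Note that $h$, $\phi$ and $y$ do not depend on $x$, whereas $z$ does. So $A$ is one of the following structures, with $h$ surjective.

\begin{defn}\label{defn:B}
Let $F$ be a non-zero finite abelian group, let $y,z\in F$ with $2y=0$, and let $\phi\in\End(F)$. Define $h\colon E(F,y)\to F$ by \eqref{eq:h}. We denote by $B(F,y,\phi,z)$ the group $E(F,y)$ with the second operation $a\circ b=a+\tau_{h(a)}(b)$. In coordinates,
\begin{equation}\label{eq:product}
\begin{aligned}
&(f_1,k_1)\circ(f_2,k_2)\\
&\quad=\big(f_1+(-1)^{k_1}f_2+k_1k_2y+k_2(\phi(f_1)-k_1z),\;k_1+k_2\big).
\end{aligned}
\end{equation}
\end{defn}

\begin{lem}\label{lem:key}
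The structure $B=B(F,y,\phi,z)$ is a skew brace if and only if
\begin{equation}\label{eq:key}
\phi(h(a))+2h(a)=k\,\phi(y)\qquad\text{for all }k\in\{0,1\}\text{ and }a\in kx+F.
\end{equation}
If this holds and $h$ is surjective, then $\Fix(B)=F$ and $\Lambda(B)$ has one vertex.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gamma}, $B$ is a skew brace if and only if $h(a\circ b)=h(a)+h(b)$ for all $a,b$. Replacing $b$ by $b+f$, with $f\in F$, adds $\phi(f)$ to both sides, and the case $b=0$ is trivial. So it suffices to consider $b=x$. For $a=kx+f$ we have
\[
a\circ x=kx+f+h(a)+x=(k+1)x-f-h(a).
\]
Since $h((k+1)x)=z-kz+k\phi(y)$, it follows that
\[
h(a\circ x)=z-h(a)+k\phi(y)-\phi(h(a)).
\]
This equals $h(a)+z$ exactly when \eqref{eq:key} holds. For the last claim, $F$ is fixed pointwise and the orbit of $x$ is $h(B)+x=F+x$.
\end{proof}

\section{Skew braces with one-vertex \texorpdfstring{$\lambda$}{lambda}-graph: Classification}\label{sec:class}

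In this section, we find all solutions of \eqref{eq:key} with $h$ surjective. We first describe the four families, keeping the names they have in \cite{PV}.

Let $G$ be an abelian group of odd order $d$. Each row of Table~\ref{tab:families} specifies an abelian $2$-group $P$, elements $y,z\in P$ and an endomorphism of $P$. We put $F=P\times G$, extend the endomorphism to $F$ by $\phi|_G=-2\id$, and form $B(F,y,\phi,z)$.

\begin{table}[H]
\caption{The four families. The operations are \eqref{eq:sum} and \eqref{eq:product}.}
\label{tab:families}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Name & $P$ & $y$ & $z$ & $\phi|_P$\\
\hline
$D_{2d}(G)$, $d>1$ & $\{0\}$ & $0$ & $0$ & $-2\id$\\
$J_{2^md}(G)$, $m\geq2$ & $\Z/2^{m-1}\Z$ & $0$ & $1$ & $-2\id$\\
$H_{2^md}(G)$, $m\geq2$ & $\Z/2^{m-1}\Z$ & $2^{m-2}$ & $1$ & $-2\id$\\
$K_{8d}(G)$ & $(\Z/2\Z)^2$ & $(0,1)$ & $(0,1)$ & $(u,v)\mapsto(v,0)$\\
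\hline
\end{tabular}
\end{center}
\end{table}

\begin{pro}\label{pro:exist}
Every entry of Table~\ref{tab:families} is a skew brace with group of fixed points $F$ and a one-vertex $\lambda$-graph.
\end{pro}
\begin{proof}
We apply Lemma~\ref{lem:key}. In the first three rows $\phi=-2\id_F$, so both sides of \eqref{eq:key} vanish, and the image of $h$ is $2F\cup(z+2F)=F$. In the last row
\[
h\big(kx+(u,v,g)\big)=(v,k,-2g).
\]
So $h$ is surjective, and $\phi+2\id$ sends this element to $(k,0,0)=k\phi(y)$.
\end{proof}

\begin{pro}\label{pro:complete}
Every finite skew brace $A$ with a one-vertex $\lambda$-graph is isomorphic to an entry of Table~\ref{tab:families}.
\end{pro}
\begin{proof}
By Section~\ref{sec:general}, $A=B(F,y,\phi,h(x))$ for every choice of $x\notin F$, the map $h$ is surjective, and \eqref{eq:key} holds. Write $F=P\times G$, where $P$ is a $2$-group and $|G|$ is odd. Put $w=\phi(y)$, so that $y,w\in P$ and $2w=0$. Every element of $F$ is a value of $h$, so \eqref{eq:key} gives
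\begin{equation}\label{eq:almost}
\phi(f)+2f\in\{0,w\}\qquad\text{for all }f\in F.
\end{equation}
In particular $\phi|_G=-2\id$, since $G$ has odd order. Hence $\phi(G)=G$, and by adding an element of $G$ to $x$ we may assume that $z=h(x)\in P$. By \eqref{eq:h} and \eqref{eq:almost},
\[
F=h(A)\subseteq\langle z\rangle+\phi(F)\subseteq\langle z,w\rangle+2F.
\]
Thus doubling is surjective on $F/\langle z,w\rangle$, so this group has odd order. We conclude that
\begin{equation}\label{eq:P}
P=\langle z,w\rangle\qquad\text{whenever }x\notin F\text{ and }z=h(x)\in P.
\end{equation}

Suppose that $w=0$. Then $\phi=-2\id_F$ by \eqref{eq:almost}, and $P$ is cyclic with generator $z$ by \eqref{eq:P}. If $P=\{0\}$, then $G=F\neq\{0\}$ and $A\cong D_{2d}(G)$. Otherwise $y$ is either $0$ or the unique involution of $P$, and $A\cong J_{2^md}(G)$ or $A\cong H_{2^md}(G)$, respectively.

Suppose that $w\neq0$. Choose $a\in A$ with $h(a)=y$. For this element \eqref{eq:key} reads $w=kw$, so $k=1$ and $a\notin F$. We may therefore take $x=a$. Then $z=y$, and $P=\langle y,w\rangle$ by \eqref{eq:P}. Next, \eqref{eq:key} applied to the element $y\in F$ gives $\phi(w)=-2w=0$. As $\phi(y)=w\neq0$, the elements $w$ and $y$ are distinct involutions. Identifying them with $(1,0)$ and $(0,1)$ in $(\Z/2\Z)^2$, we obtain $A\cong K_{8d}(G)$.
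\end{proof}

\begin{thm}[Properzi--Van Antwerpen]\label{thm:main}
Let $m\geq0$ and let $d$ be an odd positive integer. Table~\ref{tab:main} lists, up to isomorphism and without repetition, all skew braces of size $2^md$ whose $\lambda$-graph has exactly one vertex. Here $G$ runs over the $\A(d)$ isomorphism classes of abelian groups of order $d$.
\end{thm}

\begin{table}[H]
\caption{Skew braces of size $2^md$ with one non-trivial $\lambda$-orbit.}
\label{tab:main}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$m$ & Skew braces & Number\\
\hline
$0$ & none & $0$\\
$1$ & $D_{2d}(G)$ if $d>1$, none if $d=1$ & $\A(d)$ if $d>1$, $0$ if $d=1$\\
$2$ & $J_{4d}(G)$, $H_{4d}(G)$ & $2\A(d)$\\
$3$ & $J_{8d}(G)$, $H_{8d}(G)$, $K_{8d}(G)$ & $3\A(d)$\\
$\geq4$ & $J_{2^md}(G)$, $H_{2^md}(G)$ & $2\A(d)$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
By Propositions~\ref{pro:exist} and~\ref{pro:complete}, it remains to show that there are no repetitions. An isomorphism of skew braces preserves the group $F$ of fixed points, and hence $P$ and $G$. It also preserves $y$, which is the double of every element outside $F$. The group $P$ and the vanishing or non-vanishing of $y$ determine the row of Table~\ref{tab:families}.
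\end{proof}

\begin{rem}
Substituting Table~\ref{tab:families} into \eqref{eq:sum} and \eqref{eq:product} gives the operations displayed in \cite[Theorem 8.5, Propositions 10.5 and 10.7]{PV}, except for an apparent misprint. The first coordinate of the product displayed there for the family $H$ begins with $a_1$. The parameters chosen in the accompanying proof, which are ours, give $(-1)^{k_2}a_1$. Also, the restriction $d>1$ for $m=1$ appears in \cite[Theorem 8.5]{PV} but not in the final table of that paper. It is necessary, since the skew brace of size two is trivial.
\end{rem}

\section{Skew braces with one-vertex \texorpdfstring{$\theta$}{theta}-graph}\label{sec:theta}

We finish by recovering \cite[Lemma 11.1 and Theorem 11.2]{PV}. As in that paper, we reduce to a $p$-group, but we do so without the Schur--Zassenhaus theorem.

\begin{thm}\label{thm:theta}
Let $A$ be a finite skew brace. Then $\Theta(A)$ has one vertex if and only if $A$ is of abelian type and $\Lambda(A)$ has one vertex. Up to isomorphism, these skew braces are $J_4(\{0\})$, $H_4(\{0\})$ and $K_8(\{0\})$.
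\end{thm}
\begin{proof}
Suppose that $\Theta(A)$ has one vertex, and let $Z$ be the group of $\theta$-fixed points. It is central in $(A,+)$, and $A\setminus Z$ is an orbit, so all elements outside $Z$ have the same additive order $n$. The elements of prime power order generate $(A,+)$, so one of them lies outside $Z$, and $n$ is a power of a prime $p$. For $c\in Z$ and $x\notin Z$ we have $nc=n(x+c)=0$. Hence $(A,+)$ is a $p$-group.

The size of the orbit $A\setminus Z$ divides $|A|^2$, so it is a power of $p$ smaller than $|A|$. It is therefore at most $|A|/2$. Thus the central subgroup $Z$ has index two, and $(A,+)$ is abelian.

For skew braces of abelian type the $\theta$-orbits are the $\lambda$-orbits, which proves the equivalence. Finally, $E(F,y)$ is abelian if and only if $2F=\{0\}$, and this selects the three stated entries of Table~\ref{tab:families}.
\end{proof}

Their additive groups are $\Z/2\Z\times\Z/2\Z$, $\Z/4\Z$ and $\Z/2\Z\times\Z/4\Z$, respectively.

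\end{document}
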